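\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{Vortices and antivortices in the ground state of a condensate with a density-dependent gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a harmonically trapped two-dimensional Bose gas in a synthetic vector potential made of a rigid rotation and a rotation proportional to the density. Previous studies have estimated when one central vortex becomes favourable, and have explored vortex patterns numerically. We derive rigorously, in the Thomas-Fermi limit, the vortex distribution of the ground state for any ratio of the two rotations. The first vortices enter either at the centre or on a ring, and we give the threshold in closed form. Without rigid rotation there is a second threshold, about thirty times the first, above which a ring of antivortices surrounds the vortices. At strong coupling the two species become equally numerous. We also obtain the leading energy up to couplings at which the density-dependent velocity is comparable with the speed of sound. The density then screens the superflow, and the energy of a vortex is reduced by $\sqrt{1+M^2}$, where $M$ is the ratio of these two speeds.
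\end{abstract}
\maketitle

\section{Introduction}

A Bose-Einstein condensate carries circulation by means of quantized vortices. In a rotating harmonic trap the first one enters at the centre, and faster rotation fills the cloud with vortices of the same sign \cite{Fetter}. A synthetic magnetic field produced by lasers has a similar effect \cite{Lin}. In both cases the field is imposed from outside. Collisions between dressed atoms can instead make the vector potential depend on the density \cite{Edmonds13}, and gauge fields of this kind have now been realised in the laboratory \cite{Clark,Frolian}.

Butera, Valiente and \"Ohberg \cite{BVO} found a laser configuration that adds a term $-C\rho L_z$ to the Gross-Pitaevskii (GP) equation, with $\rho$ the density and $L_z$ the angular momentum. They compared a central vortex with the non-rotating cloud in the Thomas-Fermi (TF) limit. Two arguments gave the critical values $C\rho_0=\frac32\Omega_c$ and $C\rho_0=3\Omega_c$, where $\rho_0$ is the central density and $\Omega_c$ the usual critical frequency. Edmonds and Nitta \cite{EN} extended the central-vortex criterion to include a rigid rotation $\Omega$. They also proposed a coarse-grained vorticity and found rings of vortices numerically for $C<0$. Later work has treated TF profiles, nucleation dynamics, Feynman's rule and toroidal traps \cite{Edmonds21,Bhat23,Bhat24,Boral}. To our knowledge, these studies neither solve the minimisation over all vortex configurations nor report antivortices in the ground state.

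Here we ask what the ground state is when no assumption is made on the number, position or sign of the vortices. We answer this at leading order in the TF limit. The region without vortices is given by eq.~\eqref{region}. It confirms the value $3\Omega_c$, and shows that the central-vortex criterion fails for $\Omega>2\Omega_c$. Outside this region the vortex density is given by eq.~\eqref{density}. For $\Omega=0$, antivortices appear above the second critical coupling \eqref{second}. At much larger couplings the energy obeys eq.~\eqref{strong}, which contains a screening factor that is absent for a static field.

Our methods build on the theory of static fields. The first vortex was treated rigorously in Refs.~\cite{IM,AJR}, and the mean-field description of many vortices in Refs.~\cite{JS,SS,BJOS,CY}. The inhomogeneous vortex density of a trapped gas was found in Refs.~\cite{SR,CR}. Coexisting vortices and antivortices are known in superconducting films whose effective field changes sign \cite{ABG}. The additional difficulty here is that the field responds to every change of the density, including the vortex cores.

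After defining the model, we prove matching lower and upper bounds on its energy. We then solve the resulting problem for the vortex distribution. Finally we show that there are no vortices in the bulk below threshold, and carry the results over to the equation of Ref.~\cite{BVO}.

\section{Atoms in a density-dependent gauge field}

We consider $N$ atoms of mass $m$ in the dressed state of Ref.~\cite{BVO}. Geometric scalar potentials are neglected or absorbed in the trap frequency $\omega_0$ and the coupling $g>0$. With $\rho=|\psi|^2$ and $\br^\perp=(-x_2,x_1)$, the energy is
\begin{gather}
E=\int\left[\frac{|(-i\hbar\nabla-\bA)\psi|^2}{2m}+\frac{m\omega_0^2r^2}{2}\rho+\frac g2\rho^2\right],\nonumber\\
\bA=m\left(\Omega+\tfrac12C\rho\right)\br^\perp .
\label{model}
\end{gather}
We take this as the definition of the model, and do not include other second-order terms of the dressed-state expansion. If the diamagnetic term $\int\rho\bA^2/2m$ is discarded, variation of $E$ gives
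\begin{equation}
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+\frac{m\omega_0^2r^2}{2}+g\rho-(\Omega+C\rho)L_z\Big]\psi ,
\label{truncated}
\end{equation}
which is the equation of Refs.~\cite{BVO,EN}. The energy contains $C/2$ where the equation contains $C$. This accounts for the factor of two between the estimates of Ref.~\cite{BVO}.

The truncated energy has no minimum for any $C\neq0$. To see this, put all the atoms in a real, even bump of width $s$ centred at $\br_0\neq0$, and give it momentum $\bp$. The terms containing $\bp$ are
\[
\frac{Np^2}{2m}-\Big(N\Omega+\frac C2\int\rho^2\Big)\bp\cdot\br_0^\perp .
\]
Their minimum is of order $-C^2s^{-4}$, while all other terms are $O(s^{-2})$.

The full energy \eqref{model} does have a minimiser. The inequality $|\nabla|\psi||\le|(\nabla-i\bA/\hbar)\psi|$ bounds $\rho$ in every $L^p$, $p<\infty$, and hence bounds $\psi$ locally in $H^1$. The trap prevents loss of mass, so the direct method applies. We therefore work with eq.~\eqref{model}, and return to eq.~\eqref{truncated} in Sec.~\ref{free}.

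Let $R$ and $\rho_0$ be the TF radius and central density without gauge field, and let $\xi=\hbar/\sqrt{2mg\rho_0}$. We define
\begin{equation}
\ep=\frac{\xi}{R},\qquad L=\log\frac1\ep,\qquad \Omega_c=\frac{2\hbar L}{mR^2}.
\end{equation}
We measure lengths in units of $R$, densities in units of $\rho_0$ and energies in units of $\hbar^2\rho_0/m$. The TF profile is then $a=(1-r^2)_+$, and $\int\rho=\int a$. Subtracting the TF energy leaves
\begin{equation}
\cE=\int\Big[\frac{|(\nabla-i\bA)\psi|^2}{2}+\frac{(\rho-a)^2+2(r^2-1)_+\rho}{4\ep^2}\Big].
\label{energy}
\end{equation}
Here $\bA=k(\lambda_0+\lambda_1\rho)\br^\perp$, with $k\lambda_0=m\Omega R^2/\hbar$ and $k\lambda_1=mC\rho_0R^2/2\hbar$.

\section{Physical assumptions and the energy of the vortices}

We let $\ep\to0$ at fixed $(\lambda_0,\lambda_1)\ne(0,0)$, in two regimes. At \emph{moderate coupling} $k=L$, so that
\[
\lambda_0=2\Omega/\Omega_c,\qquad\lambda_1=C\rho_0/\Omega_c .
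\]
At \emph{strong coupling} $k/L\to\infty$ and $\ep k$ stays bounded. Since $\hbar C/g=4\ep^2k\lambda_1$, both regimes respect the condition $\hbar|C|\ll g$ of Ref.~\cite{BVO}. The vortex spacing is of order $k^{-1/2}$, and we write $\Lambda=\log(1/\ep\sqrt k)$. At moderate coupling $\Lambda/L\to1$.

We split the potential as $\bA=k\bA_0+(\rho-a)\bb$, where
\[
\bA_0=(\lambda_0+\lambda_1a)\br^\perp,\qquad \bb=k\lambda_1\br^\perp .
\]
Inside the cloud,
\begin{equation}
B=\curl\bA_0=2\lambda_0+2\lambda_1(1-2r^2).
\label{B}
\end{equation}
The strength of the back-action is measured by
\begin{equation}
M^2=2\ep^2a|\bb|^2,\qquad \sigma=(1+M^2)^{-1/2}.
\end{equation}
In physical units, $M$ is the ratio of $|C|\rho r/2$ to the sound speed $\sqrt{g\rho/m}$ in the TF profile. Let $S$ be the matrix that multiplies azimuthal components by $\sigma$ and leaves radial ones unchanged. It is Lipschitz uniformly in $\ep$. At moderate coupling it tends to the identity.

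We start with a lower bound for any state with $\cE=O(k\Lambda)$. Fix a disc $D$ of radius smaller than one and a number $\delta\in(0,1)$. Inside the cloud, put $u=\psi/\max(|\psi|,\sqrt a)$, so that $|u|\le1$. Where $|\psi|>\sqrt a$, the function $u$ is the phase factor of $\psi$. Elsewhere $\psi=\sqrt a\,u$. In both cases
\[
|(\nabla-i\bA)\psi|^2\ge(1-\delta)\,a\,|(\nabla-i\bA)u|^2-\delta^{-1}|\nabla\sqrt a|^2 .
\]
The term $(\rho-a)\bb$ enters only the azimuthal component, to which we apply
\[
|z-z'|^2\ge\frac{|z|^2}{1+M^2}-\frac{|z'|^2}{M^2},\qquad z'=i|\bb|(\rho-a)u .
\]
The negative term costs at most $(1-\delta)(\rho-a)^2/4\ep^2$, which the interaction energy supplies. Since $|\rho-a|\ge a(1-|u|^2)$, we obtain
\begin{align}
\cE\ge\int_D\Big[&(1-\delta)\frac a2|S(\nabla-ik\bA_0)u|^2\nonumber\\
&+\frac{\delta a^2}{4\ep^2}(1-|u|^2)^2\Big]-O(1).
\label{screen}
\end{align}
The back-action has been replaced by an anisotropic stiffness. In particular, the norms of $(\nabla-ik\bA_0)u$ and $(1-|u|^2)/\ep$ in $L^2(D)$ are $O(\sqrt{k\Lambda})$.

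To count the energy of the vortices we use an estimate of Jerrard (Ref.~\cite{Jerrard}, Lemma 8; see also Ref.~\cite{AJR}). Write $\bj(u)=\mathrm{Im}(u^*\nabla u)$, $Ju=\frac12\curl\bj(u)$ and $e_s(u)=\frac12|\nabla u|^2+(1-|u|^2)^2/4s^2$. For each $\kappa\in(1,2)$ there are $\alpha,K>0$ such that
\begin{align}
\Big|\int\phi\,Ju\Big|\le{}&\frac{\kappa}{|\log s|}\int|\phi|\,e_s(u)\nonumber\\
&+Ks^\alpha(1+\|\phi\|_{W^{1,\infty}})^2\Big(1+\int_{\mathrm{supp}\,\phi}e_s(u)\Big).
\label{jac}
\end{align}
This holds for all $s\in(0,1)$, all $u\in H^1$ and all Lipschitz $\phi$ supported in a fixed bounded set.

We apply it on the scale $\ell=k^{-1/2}$. Fix $c>0$, a smooth $\phi$ supported in $D$ with $|\phi|\le1$, and a smooth field $\bw$. At strong coupling we take $\bw=\bA_0$. In both regimes, $(\nabla-ik\bw)u$ then has norm $O(\sqrt{k\Lambda})$. Choose a smooth partition of unity $\chi_n$ on $O(k)$ cells of size $\ell$ with centres $\by_n$, and set
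\[
\phi_n=\chi_na\sigma\phi,\qquad u_n=u\,e^{-ik\bw(\by_n)\cdot\br}.
\]
Use eq.~\eqref{jac} for $\phi_n$ and $u_n$ in the coordinates $S(\by_n)^{-1}(\br-\by_n)/\ell$, with $s=\ep/(2\ell\sqrt c)$. Then $|\log s|=\Lambda+O(1)$, and the change of area element cancels the factor $\sigma$ in $\phi_n$.

Three errors arise when we sum over $n$. The last term of eq.~\eqref{jac} contributes $O(s^\alpha k\Lambda)=o(k)$. Freezing $S$ and $\bw$ in each cell changes the energy by $O(\ell k\Lambda+k\sqrt\Lambda)$. Finally, $\sum_n\int\phi_nJu_n$ differs from $\int a\sigma\phi\,Ju$ by at most
\[
\frac k2\int(1-|u|^2)\Big|\sum_n\nabla^\perp\phi_n\cdot\bw(\by_n)\Big|=O(k\ep\sqrt{k\Lambda}).
\]
The sum here is bounded because $\sum_n\nabla\chi_n=0$, so this error is also $o(k)$. Letting $\kappa\to1$ gives
\begin{align}
\Lambda\int a\sigma\phi\,Ju\le\int_D\Big[&\frac a2|S(\nabla-ik\bw)u|^2\nonumber\\
&+\frac c{\ep^2}(1-|u|^2)^2\Big]+o(k\Lambda).
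\label{vortexcost}
\end{align}
We choose $c$ small enough for the second term to be covered by eq.~\eqref{screen}.

At strong coupling $k\Lambda=o(k^2)$, so $\bj(u)/k\to\bA_0$ in $L^2(D)$. The left side of eq.~\eqref{vortexcost} is then $\frac12k\Lambda\int a\sigma\phi B+o(k\Lambda)$. Let $\phi$ approach the sign of $B$, let $\delta\to0$, and let $D$ fill the cloud. This yields
\begin{equation}
\cE\ge\frac{k\Lambda}2\int a\sigma|B|-o(k\Lambda).
\label{lowerstrong}
\end{equation}

At moderate coupling, $\bj(u)/L$ converges weakly in $L^2_{\rm loc}$ to some $\bv$ along a subsequence. Expanding the squares gives
\begin{align*}
&L^{-2}\int_Da\left[|(\nabla-iL\bA_0)u|^2-|(\nabla-iL\bw)u|^2\right]\\
&\qquad\longrightarrow\int_Da\left[|\bv-\bA_0|^2-|\bv-\bw|^2\right].
\end{align*}
We combine this with eqs.~\eqref{screen} and \eqref{vortexcost}, let $\bw\to\bv$ in $L^2(D)$, and take the supremum over $\phi$, $\delta$ and $D$. The result is $\liminf\cE/L^2\ge I[\bv]$, where
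\begin{equation}
I[\bv]=\frac12\int_{r<1}a\,|\bv-\bA_0|^2+\frac12\int_{r<1}a\,|\curl\bv|,
\label{I}
\end{equation}
and $\curl\bv$ is understood as a measure.

We now construct states that attain these bounds. Fix a polynomial field $\bv$, equal to $\bA_0$ inside the cloud at strong coupling. Cover the cloud by a square grid whose spacing $\ell$ is now a small constant times $k^{-1/2}$, so that the flux of $k\curl\bv$ through a cell is less than $2\pi$ in modulus. Let the phase $\theta$ have the tangential derivative given by $k\bv$ along the $x_2$ axis and along all horizontal grid lines. Let $\Phi_{ij}$ be the flux in row $j$, integrated from $x_1=0$ to $x_1=i\ell$. On the vertical link at $x_1=i\ell$, set
\[
\partial_2\theta=kv_2+\left(2\pi\lfloor\Phi_{ij}/2\pi\rfloor-\Phi_{ij}\right)/\ell .
\]
By Stokes' theorem $e^{i\theta}$ is continuous on the grid. Its winding number around a cell is
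\[
d=\lfloor\Phi_{i+1,j}/2\pi\rfloor-\lfloor\Phi_{ij}/2\pi\rfloor\in\{0,\pm1\}.
\]
Along a row the flux is a polynomial in $x_1$ of bounded degree, so it is monotone on a bounded number of intervals. Any stretch of a row therefore has at most $(k/2\pi)\int|\curl\bv|+O(1)$ charged cells. There are only $O(\sqrt k)$ rows. Dividing them into short stretches, and denoting cell centres by $\by$, we find
\begin{equation}
\sum_{\rm cells}|d|\,a(\by)\sigma(\by)\le\frac k{2\pi}\int a\sigma|\curl\bv|+o(k).
\label{count}
\end{equation}

In each cell let $\vartheta$ be the polar angle of $S(\by)^{-1}(\br-\by)$. On the cell boundary, $\theta-k\bv(\by)\cdot\br-d\vartheta$ is single valued and has Lipschitz constant $O(1/\ell)$. We extend it inside with the same bound, so that
\[
\nabla\theta=k\bv+\bp+O(1/\ell),\qquad\bp=d\,\nabla\vartheta .
\]
Take $\psi=\mathcal N\sqrt{\bar a}\,fe^{i\theta}$, where $\bar a=\min(a,a^2/\ep)$ and $\mathcal N$ normalises the state. In neutral cells $f=1$. In charged cells $f^2=1+h$, with
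\[
h=2\ep^2\sigma(\by)^2\,\bb(\by)\cdot\bp .
\]
We cut $h$ off smoothly between distances $\ell/4$ and $\ell/2$ from $\by$. Since $h=O(\ep/|\br-\by|)$, we have $|h|\le\frac12$ outside a core of radius a large constant times $\ep$. Inside this core we let $f$ fall linearly to zero. With coefficients frozen at $\by$, the choice of $h$ gives the identity
\[
\frac a2|\bp-ah\bb|^2+\frac{(ah)^2}{4\ep^2}=\frac a2|S\bp|^2 .
\]
The integral of the right side over a charged cell, outside the core, is $\pi a\sigma\Lambda+O(1)$.

All remaining contributions are smaller. The core, the cutoff, $|\nabla f|^2$, the factor $1+h$ in the kinetic energy and the $O(1/\ell)$ part of $\nabla\theta$ each cost $O(1)$ per cell. Freezing the coefficients costs $O(\ell\Lambda)$ per cell. The edge profile $\bar a$ costs $O(L)$. The normalisation satisfies $\mathcal N^2=1+O(\ep\sqrt k)$, so it shifts $\bA$ by $O(1/\ell)$ and the energy by $O(k\sqrt\Lambda)$. At moderate coupling there are also cross terms with $k(\bv-\bA_0)$, of total size $O(k^{3/2})$. Using eq.~\eqref{count}, we arrive at
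\begin{equation}
\cE\le\frac{k^2}2\int a|\bv-\bA_0|^2+\frac{k\Lambda}2\int a\sigma|\curl\bv|+o(k\Lambda).
\label{upper}
\end{equation}

In particular, ground states have $\cE=O(k\Lambda)$, as assumed above. At strong coupling eq.~\eqref{upper} matches eq.~\eqref{lowerstrong}, and so
\begin{equation}
\min\cE=\big(1+o(1)\big)\frac{k\Lambda}{2}\int\frac{a\,|B|}{\sqrt{1+M^2}} .
\label{strong}
\end{equation}
Each vortex thus costs $\pi a\Lambda/\sqrt{1+M^2}$. The density rises on one side of the vortex and falls on the other, and the resulting change of $\bA$ cancels part of the flow.

In the next section we find that $I$ has a unique minimiser $\bv_*$, and that $\bv_*$ is Lipschitz. It is therefore an $H^1$ limit of polynomial fields, and at moderate coupling the two bounds give
\begin{equation}
\min\cE/L^2\to I[\bv_*],\qquad \bj(u)/L\rightharpoonup\bv_* .
\label{moderate}
\end{equation}
The second limit holds for every family of states with $\cE=\min\cE+o(L^2)$.

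\section{The vortex and antivortex states}

The functional $I$ is strictly convex, coercive and lower semicontinuous in $L^2$ with weight $a$. It has a single minimiser, which must be rotation invariant. A radial component would only raise the first term, so $\bv_*=\Gamma\,\mathbf e_\varphi/r$. We use the coordinate $t=1-r^2$ and define
\begin{equation}
\tau(t)=-t-\log(1-t),\qquad G(t)=\frac{\lambda_0t^2}2+\frac{\lambda_1t^3}3 .
\end{equation}
Then $\Gamma$ vanishes at $t=1$, and
\[
I=\frac\pi2\int\Big(\Gamma-\frac{dG}{d\tau}\Big)^2d\tau+\pi\int t\,|d\Gamma| .
\]
This is a total-variation problem, for which the taut-string method \cite{MG} is suited. Let $Y(t)=\int_0^t\Gamma\,d\tau$. We vary $\Gamma$ by adding a small constant of either sign on $(0,t)$. We also vary it by multiplying the measure $d\Gamma$ by a function close to one. These two variations give
\begin{equation}
|Y-G|\le t,\qquad (Y-G)\,d\Gamma=t\,|d\Gamma| .
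\label{string}
\end{equation}
The conditions are also sufficient. For any competitor $\tilde\Gamma$, expanding the square and integrating by parts shows that the excess energy is at least $\pi\int[\,t|d\tilde\Gamma|-(Y-G)d\tilde\Gamma\,]\ge0$.

Vortices, $d\Gamma<0$, can thus sit only where $Y=G-t$. Antivortices, $d\Gamma>0$, can sit only where $Y=G+t$. Elsewhere $\Gamma$ is locally constant. An upward jump of $\Gamma$ would be a convex corner of $Y$ touching a smooth upper bound, which is impossible. Downward jumps are excluded in the same way. Hence $Y$ is tangent to the bounds wherever it touches them, and there
\[
\Gamma=\Gamma_\pm=(1-t)\left(\lambda_0+\lambda_1t\mp1/t\right).
\]
The corresponding vorticity is $\mu_\pm=-2\,d\Gamma_\pm/dt=B\mp2/t^2$.

Near a contact with the lower bound $Y$ is concave in $\tau$, which requires $\mu_+\ge0$. Contact with the upper bound likewise requires $\mu_-\le0$. Suppose that $\lambda_1\ge0$; the other case follows by complex conjugation. Then $\mu_+$ increases with $t$, while $\mu_-$ is strictly convex and larger than $\mu_+$. The set $\{\mu_+\ge0\}$ is therefore a disc and $\{\mu_-\le0\}$ is an annulus outside it. Either set may be empty, and the annulus may close to a disc when the first set is empty. Neither reaches the edge of the cloud.

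On these sets $\Gamma_\pm$ are strictly monotone. A contact set can then have no gap, because $\Gamma$ would be constant across it. For the same reason, and since $\Gamma(1)=\Gamma_+(1)=0$, the vortex region reaches the centre. This proves that $\bv_*$ is Lipschitz, with at most one vortex disc and one antivortex region outside it. In physical units, the signed density in the two regions is
\begin{align}
n_\pm(r)={}&\frac m{\pi\hbar}\Big[\Omega+\frac{C\rho_0}2\Big(1-\frac{2r^2}{R^2}\Big)\Big]\nonumber\\
&\mp\frac{R^2\log(R/\xi)}{\pi(R^2-r^2)^2},
\label{density}
\end{align}
and it vanishes elsewhere. The boundaries of the regions are the tangency points of the straight pieces of $Y(\tau)$, the first of which starts at the origin. For $C=0$ we recover the law of Refs.~\cite{SR,CR}.

These densities describe actual phase windings. By eq.~\eqref{screen}, the integral of $|\nabla u|^2+(1-|u|^2)^2/\ep^2$ over a concentric circle in $D$ is at most $L^3$, except for a set of radii of measure $O(1/L)$. On the remaining circles $|u|\to1$ uniformly, and the winding number of $\psi$ is $\oint\bj(u)/2\pi+O(\ep L^3)$. The exceptional radii contribute $o(L)$ to $\int|\bj(u)|$. By eq.~\eqref{moderate}, the mean winding number over any interval of radii is $L$ times the mean of $\Gamma$, up to $o(L)$. Where $\Gamma$ decreases outwards, there is therefore an annulus containing zeros of $\psi$ with negative total charge of order $L$.

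We can now read off the thresholds. By eq.~\eqref{string}, $\Gamma$ vanishes identically if and only if
\begin{equation}
q=\max_{0<t\le1}\frac{|G(t)|}t\le1 .
\label{q}
\end{equation}
For $\Omega\ge0$ this reads
\begin{equation}
-3(\Omega_c+\Omega)\le C\rho_0\le
\begin{cases}
3(\Omega_c-\Omega),&\Omega\le2\Omega_c,\\[2pt]
-3\Omega^2/4\Omega_c,&\Omega\ge2\Omega_c .
\end{cases}
\label{region}
\end{equation}
The minimiser depends continuously on the couplings, so the first contact occurs where the maximum in eq.~\eqref{q} is attained. On the two straight boundaries this is the centre, and the criteria of Refs.~\cite{BVO,EN} are recovered. On the parabolic boundary the vortices enter on a ring of radius
\begin{equation}
r=R\sqrt{1-2\Omega_c/\Omega},
\end{equation}
while a central vortex is still unfavourable. This is consistent with the rings seen numerically for $C<0$ \cite{EN,Edmonds21}.

The region \eqref{region} closes at
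\begin{equation}
\Omega=(2+2\sqrt2)\,\Omega_c,\qquad C\rho_0=-(9+6\sqrt2)\,\Omega_c .
\label{corner}
\end{equation}
Beyond this corner both inequalities in eq.~\eqref{region} can fail together. Then eq.~\eqref{string} forces $Y$ to take both signs, so both species are present. The antivortices lie at the centre and the vortices form a ring around them.

We turn to $\Omega=0$, the case of Ref.~\cite{BVO}, and take $\lambda_1>3$. Let $n$ be the maximum of $(G-t)/\tau$, attained at $t_1$. Consider the profile $Y=n\tau$ for $t<t_1$ and $Y=G-t$ for $t>t_1$. It describes a vortex disc with total charge $nL$. Since $\mu_+(t_1)\ge0$ at the maximum, it satisfies eq.~\eqref{string} unless
\begin{equation}
\frac{G(t_1)-t_1}{\tau(t_1)}>\frac{G(t_2)+t_2}{\tau(t_2)}
\label{pair}
\end{equation}
for some $t_2<t_1$. Conversely, suppose that eq.~\eqref{pair} holds for any pair $t_2<t_1$. Then $Y/\tau$ is not a decreasing function, so $Y$ is not concave and antivortices are present. Solving eq.~\eqref{pair} for $\lambda_1$, we find the two critical couplings
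\begin{equation}
C_{\rm I}=\frac{3\Omega_c}{\rho_0},\qquad
\frac{C_{\rm II}}{C_{\rm I}}=\inf\frac{t_1\tau(t_2)+t_2\tau(t_1)}{t_1^3\tau(t_2)-t_2^3\tau(t_1)} .
\label{second}
\end{equation}
The infimum is over $0<t_2<t_1<1$ with positive denominator. The quotient is stationary near $(t_1,t_2)=(0.68,0.22)$, where it equals $29.7$. The antivortices thus enter at $r\simeq0.88R$, when the vortex disc has radius about $0.57R$.

The origin of the antivortices is simple. For $\Omega=0$ the vector potential vanishes at the edge together with the density. The total flux is then zero, and the field \eqref{B} reverses at $r=R/\sqrt2$.

At strong coupling the windings follow this field throughout the bulk. Take circles of radius $s=(\Lambda/k)^{1/4}$ with centres $\by\in D$. By Fubini's theorem and eq.~\eqref{screen}, the energy of $u$ on such a circle is $O(k\Lambda s)=o(1/\ep)$, except for a set of centres of arbitrarily small area. On these circles $|u|\to1$, and the winding number is
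\[
\frac k{2\pi}\oint\bA_0+O(s\sqrt{k\Lambda})=\frac{ks^2}2\big[B(\by)+o(1)\big].
\]
The signed density is therefore $kB/2\pi$ at leading order. For $\Omega=0$ and $C>0$, integration over the regions where $B$ is positive and negative gives the coarse-grained numbers
\begin{equation}
N_{\rm vortices}\simeq N_{\rm antivortices}\simeq\frac{mCN}{4\pi\hbar}.
\label{numbers}
\end{equation}
They depend neither on the trap frequency nor on $g$.

\section{The vortex-free state}
\label{free}

For $q<1$, eq.~\eqref{moderate} shows only that the circulation is $o(L)$. We now prove that there is not even one vortex in the bulk, adapting the argument of Ref.~\cite{AJR}. Throughout this section $k=L$.

Consider any state with $\cE=O(L^2)$. Then $\|\sqrt\rho\|_{H^1}=O(L)$ and $\|\rho-a\|_2=O(\ep L)$. The Gagliardo-Nirenberg inequality on unit squares gives
\begin{equation}
\int_{r>s}r^2\rho^n\le KL^4\int_{r>s-\sqrt2}r^2\rho=O(\ep^2L^6)
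\label{tail}
\end{equation}
for $n=1,2,3$ and $s\ge3$. Using the Cauchy-Schwarz and Sobolev inequalities for $r<3$, we obtain
\begin{equation}
\int r^2(1+\rho)^2|\rho-a|=O(\ep L^p)
\label{close}
\end{equation}
for a fixed $p$. The diamagnetic term $\cD=\frac12\int\rho\bA^2$ is thus the same for all such states, up to $o(1)$. It also follows that $\|\nabla\psi\|_2=O(L)$ and $\int(\bA-L\bA_0)\cdot\bj(\psi)=o(1)$.

Let $\eta$ be the positive ground state for $\bA=0$. It satisfies $|\nabla\eta|=O(1/\ep)$, and $\eta^2=a[1+O(\ep^{1/3})]$ where $a\ge L^{-2}$ (Ref.~\cite{AJR}, Theorem 2.1). Write $\psi=\eta U$. The Lassoued-Mironescu identity \cite{LM,AJR} states that, at $\bA=0$, the energy of $\psi$ exceeds that of $\eta$ by
\[
X=\int\Big[\frac{\eta^2}2|\nabla U|^2+\frac{\eta^4}{4\ep^2}(1-|U|^2)^2\Big].
\]
If $\cE[\psi]\le\min\cE+o(1)$, comparison with $\eta$ therefore gives
\begin{equation}
X\le L\int\eta^2\bA_0\cdot\bj(U)+o(1).
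\label{X}
\end{equation}

Let $\chi$ be a cutoff that rises from zero at $a=L^{-2}$ to one at $a=2L^{-2}$. Since $a\bA_0=-\frac12\nabla^\perp G(a)$, we can write
\[
\eta^2\bA_0=-\tfrac12\nabla^\perp\big[\chi G(a)\big]+\mathbf Q .
\]
Here $\mathbf Q=O(\ep^{1/3}\eta^2)$ where $a>2L^{-2}$, and $\mathbf Q=O(r\eta^2)$ elsewhere. By eq.~\eqref{close}, the outer region has $\int r^2\rho=O(L^{-4})$. The contribution of $\mathbf Q$ to eq.~\eqref{X} is then $O(\sqrt X/L)$.

The remaining term is $L\int\chi G\,JU$. We apply eq.~\eqref{jac} with $s=\ep L^2$. On the support of $\chi$, the quantity $\eta^2e_s(U)$ is at most the integrand of $X$, and $|G|\le qa$. Since $X=O(L^2)$, the error term in eq.~\eqref{jac} is negligible, and
\[
X\le[\kappa q+o(1)]X+o(1).
\]
For $q<1$ we can choose $\kappa q<1$, and conclude that $X\to0$.

To exclude zeros, set $\Psi(\mathbf z)=\psi(\by+\ep\mathbf z)$ with $\by\in D$. The bounds on $X$ and $\nabla\eta$ show that $\Psi$ is bounded in $H^1$ on $|\mathbf z|<2$. Testing the stationary GP equation with $\psi$ shows that its Lagrange multiplier is $O(L/\ep)$. The equation then gives
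\[
|\nabla^2\Psi|\le K(1+|\Psi|^2)|\nabla\Psi|+K(1+|\Psi|^5).
\]
The right side is bounded in $L^{3/2}$, so $\Psi$ is uniformly H\"older continuous on $|\mathbf z|<1$. Moreover $X\to0$ implies that $|\Psi|^2-a(\by)\to0$ in $L^2$ there. Hence $\rho\to a$ uniformly on $D$. For $q<1$ and small $\ep$, the ground state has no zeros in any fixed disc inside the cloud. For $q>1$ it has winding numbers of order $L$, so the threshold \eqref{region} is sharp.

The same conclusions hold for eq.~\eqref{truncated}, whose energy is $\cE-\cD$. We minimise it over the states with $\cE\le(I[0]+1)L^2$. A minimiser exists because $\cE$ is weakly lower semicontinuous and $\cD$ converges on bounded regions along a minimising sequence. By eq.~\eqref{tail}, any part of $\cD$ lost at infinity is outweighed by the trap energy lost with it, which has a coefficient of order $\ep^{-2}\gg L^6$.

Since $\cD$ is constant up to $o(1)$ on this set, the minimiser has $\cE\le\min\cE+o(1)$. It does not saturate the constraint, so it is a local minimum of the truncated energy and a stationary solution of eq.~\eqref{truncated}. Our arguments used only this energy bound and the form of the GP equation. Equations \eqref{density}, \eqref{region} and \eqref{second} therefore also describe metastable states of the model of Refs.~\cite{BVO,EN}.

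As an indication of the scales, take $R/\xi=200$, for which $\Omega_c=2\ep L\omega_0\simeq0.05\,\omega_0$. The corner \eqref{corner} then lies at $\Omega\simeq0.26\,\omega_0$ and $\hbar|C|/g\simeq10^{-2}$. Vortices and antivortices can coexist there at about six times the coupling $C_{\rm I}$, compared with about thirty times for $\Omega=0$. These numbers are only a guide, since $L\simeq5$ is not very large.

\section{Conclusions}

We have determined the vortex distribution of a trapped condensate with a density-dependent rotation, at leading order in the TF limit. The known single-vortex criterion is one part of the phase boundary \eqref{region}. On another part the vortices enter on a ring. Further from threshold the ground state can contain both vortices and antivortices, and without rigid rotation their numbers approach the common value \eqref{numbers}. When the density-dependent velocity reaches the speed of sound, the back-action changes the leading vortex energy according to eq.~\eqref{strong}.

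We have not determined the constants under the logarithms or the positions of individual vortices. It would be interesting to know which lattice the anisotropic vortices form, and what replaces eq.~\eqref{strong} when $M\gg1$.

\end{document}
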